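\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Sparse indecomposables and\\[4pt] Ringel's reflection functors}
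\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Ringel conjectured that every positive root $d$ of a quiver is the dimension
vector of an indecomposable representation whose matrices have only $|d|-1$
nonzero entries. We prove this up to a factor of three for every root of an
acyclic quiver that can be reached from a brick by Ringel's reflection functors.
The factor depends neither on the quiver nor on the number of reflections. The
main step is to show that the domain of an arbitrarily long composite of
reflection functors is cut out by just two rigid modules. We also show that a
loss linear in $|d|$ cannot be avoided within the image of such a composite. The
conjecture itself is not settled here.
\end{quote}}
\bigskip

Let $Q$ be a finite quiver without oriented cycles, and let $k$ be an
algebraically closed field. Given a representation $X$ of $Q$ and a basis of each
of its vector spaces, the {\em coefficient quiver} has a vertex for each basis
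vector and an edge for each nonzero matrix entry. We write $\nu(X)$ for the least
number of edges over all choices of bases, and $|d|$ for the sum of the
coordinates of $d=\dv X$. Every coefficient quiver of an indecomposable is
connected, so its {\em excess}
$$\e(X)=\nu(X)-|d|+1$$
is nonnegative. Indecomposables of excess zero are called {\em tree modules}. By
Kac's theorem \cite{Ka}, the dimension vectors of the indecomposables are the
positive roots of $Q$. Ringel conjectured a positive answer to the following
question (see \cite{We}).

\begin{problem}\label{prob}
Is every positive root the dimension vector of a tree module?
\end{problem}

The answer is yes for {\em Schur roots}, that is, for the dimension vectors of
bricks. This is due to Ringel \cite{R2} for real Schur roots and to Weist
\cite{We} for imaginary ones. The standard way to pass from Schur roots to other
roots is to apply Ringel's reflection functors $\s_T$ \cite{R1}, of which there
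is one for each exceptional module $T$. They preserve indecomposability and do
not increase the excess, and they are used to construct tree modules in
\cite{W1,We}.

The difficulty is that $\s_T$ may be applied to $Y$ only if there are no nonzero
maps between $T$ and $Y$ in either direction. A composite of $r$ functors thus
imposes $2r$ open conditions on the representation from which one starts. If some
brick of dimension vector $\g$ satisfies them, then so does the general one. But
the general brick has excess at least $1-\langle\g,\g\rangle$, which is quadratic
in $\g$, while tree modules are very special and need not satisfy the conditions.

Our first result, in Section \ref{domain}, is that the $2r$ conditions always
collapse to two. There are rigid modules $R$ and $R'$ such that the composite is
defined on $Y$ exactly when $\Hom(R,Y)=0=\Hom(Y,R')$ (Theorem \ref{two}). In
Section \ref{forests} we show that each of these conditions, taken alone, is
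satisfied by a representation whose coefficient quiver is a forest. In Section
\ref{sparse} we superpose three forests and obtain the main result (Theorem
\ref{main}): if the root $d$ is reached from a brick of dimension vector $\g$ by
reflection functors, then there is an indecomposable $X$ of dimension vector $d$
with
$$\nu(X)\ \le\ (|d|-1)+2(|\g|-1)\ \le\ 3(|d|-1).$$
In the other direction, we exhibit composites for which every indecomposable
obtained from the dimension vector $\g$ has excess at least $|\g|-7$ (Example
\ref{lower}). In particular, one cannot solve Problem \ref{prob} by fixing a
sequence of reflections that works for the general brick and then looking for a
suitable tree module to feed into it.

These results fall short of Problem \ref{prob} in two ways. The constant is three
rather than one, and not every root is reached by reflection functors, as
Wiedemann has shown \cite{W2}. As far as we know, no linear bound was previously
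available for the whole class of roots that are reached.

\section{Reflection functors}\label{functors}

In this section we fix notation and recall the construction of \cite{R1}. We
write $\Ext$ for $\Ext^1$, and $\hom$ and $\ext$ for the dimensions of $\Hom$ and
$\Ext$. The Euler form is
$$\langle\dv M,\dv N\rangle=\hom(M,N)-\ext(M,N).$$
The spaces $\Hom(M,N)$ and $\Ext(M,N)$ are the kernel and cokernel of the usual
map
\begin{equation}\label{complex}
\bigoplus_{i}\Hom_k(M_i,N_i)\longrightarrow\bigoplus_{a:\,i\to j}\Hom_k(M_i,N_j).
\end{equation}
Since $\Ext^2$ vanishes, the condition $\Ext(M,N)=0$ passes to submodules of $M$
and to quotients of $N$. We use this without comment.

A module $R$ is {\em rigid} if $\Ext(R,R)=0$, a {\em brick} if its endomorphism
ring is $k$, and {\em exceptional} if it is a rigid brick. The {\em trace} of $M$
in $N$ is the sum of the images of all maps $M\to N$. We denote by $\Rep(\g)$ the
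vector space of matrix representations of dimension vector $\g$, on which
$G=\prod_i GL_{\g_i}$ acts by change of basis.

Fix an exceptional module $T$. For any module $Y$, put $a=\ext(T,Y)$ and
$b=\ext(Y,T)$, and form the universal extensions
$$0\to Y\to\s^+Y\to T^a\to0,\qquad 0\to T^b\to\s^-Y\to Y\to0,$$
whose components are bases of $\Ext(T,Y)$ and $\Ext(Y,T)$, respectively. Let
$\cM(T)$ be the class of modules $Y$ with $\Hom(T,Y)=0=\Hom(Y,T)$. For
$Y\in\cM(T)$ we set $\s_TY=\s^-\s^+Y$.

\begin{proposition}\label{ringel}{\em\cite{R1}}
Let $Y\in\cM(T)$.
\begin{enumerate}
\item[1)] $\Hom(T,\s^+Y)=0=\Ext(T,\s^+Y)$, and $\Hom(\s^-Y,T)=0=\Ext(\s^-Y,T)$.
\item[2)] $\s_TY\cong\s^+\s^-Y$. Its dimension vector is $\dv Y+(a+b)\dv T$,
where $a$ and $b$ depend only on $\dv Y$.
\item[3)] $Y$ is the quotient of the common kernel of all maps $\s_TY\to T$ by
the trace of $T$ in $\s_TY$.
\item[4)] $\s_TY$ is indecomposable if and only if $Y$ is.
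\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the long exact sequences, whose connecting maps are
isomorphisms by construction.

Restriction gives an isomorphism $\Ext(\s^+Y,T)\cong\Ext(Y,T)$. Hence $X=\s_TY$
has a filtration $T^b\subseteq X'\subseteq X$ with $X'\cong\s^-Y$ and
$X/T^b=\s^+Y$. Under the isomorphism $\Ext(T,X')\cong\Ext(T,Y)$, the extension
$X$ of $T^a$ by $X'$ corresponds to $\s^+Y$, so $X\cong\s^+X'$. The numbers $a$
and $b$ are given by the Euler form. This proves (2).

By (1), the trace of $T$ in $X$ is $T^b$ and the common kernel of all maps
$X\to T$ is $X'$, which proves (3). It follows that the filtration is compatible
with every direct sum decomposition of $X$. If $Y$ is indecomposable and
$X=X_1\oplus X_2$, then one of the summands is filtered by copies of $T$, and so
is isomorphic to $T^c$. Every composite $T\to X\to T$ is zero, hence $c=0$. The
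converse in (4) holds because $\s_T$ commutes with direct sums.
\end{proof}

The next lemma is the usual method of gluing tree modules \cite{R2,W1,We}.

\begin{lemma}\label{excess}
For $Y\in\cM(T)$ we have $\e(\s_TY)\le\e(Y)$.
\end{lemma}

\begin{proof}
Exceptional modules are tree modules \cite{R2}, so $\nu(T)=|\dv T|-1$. Choose
optimal bases for $T$ and $Y$. The matrix units span the target of
\eqref{complex}, so $\Ext(T,Y)$ has a basis represented by matrix units. If we
use this basis to build $\s^+Y$, then each copy of $T$ adds $|\dv T|$ basis
vectors and $\nu(T)+1=|\dv T|$ nonzero entries. The same argument applies to
$\s^-$.
\end{proof}

\section{The domain of a sequence of reflections}\label{domain}

Let $\bT=(T_1,\ldots,T_r)$ be a sequence of exceptional modules. We call a module
$Y$ {\em admissible} for $\bT$ if
$$\s_{T_{j-1}}\cdots\s_{T_1}Y\in\cM(T_j)\quad\text{for }j=1,\ldots,r,$$
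and in that case we write $\s_\bT Y=\s_{T_r}\cdots\s_{T_1}Y$. Let
$\cD(\bT,\g)\subseteq\Rep(\g)$ be the set of admissible representations. By
Proposition \ref{ringel}, the vector $\dv\s_\bT Y$ is the same for all
$Y\in\cD(\bT,\g)$.

\begin{theorem}\label{two}
If $\cD(\bT,\g)$ is nonempty, then there are rigid modules $R$ and $R'$ such that
$$\cD(\bT,\g)=\big\{Y\in\Rep(\g)\ \big|\ \Hom(R,Y)=0=\Hom(Y,R')\big\}.$$
\end{theorem}

\begin{remark}
Conditions of the form $\Hom(P,Y)=0$ can always be merged by taking direct sums.
The content of the theorem is that $R$ and $R'$ can be kept rigid, which is what
Section \ref{forests} will require. The reason is that pulling a test module back
through $\s_T$ removes its extensions with $T$ in one direction. Those in the
other direction can then be absorbed into a universal extension.
\end{remark}

We need two lemmas. The first is standard, and is the hereditary form of a lemma
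of Mukai.

\begin{lemma}\label{mukai}
Let $0\to A\to P\to C\to0$ be exact, with $P$ rigid and $\Hom(A,C)=0$. Then $A$
and $C$ are rigid.
\end{lemma}

\begin{proof}
We have $\Ext(P,C)=0=\Ext(A,P)$, and the sequences
$$\Hom(A,C)\to\Ext(C,C)\to\Ext(P,C),\qquad
\Hom(A,C)\to\Ext(A,A)\to\Ext(A,P)$$
are exact.
\end{proof}

\begin{lemma}\label{pullback}
Let $T$ be exceptional, let $P$ be rigid, and let $\g$ be a dimension vector.
There are a rigid module $P_2$ with $\Ext(P_2,T)=0$ and an integer $c\ge0$ such
that
$$\hom(P,\s_TY)=c+\hom(P_2,Y)$$
for all $Y\in\cM(T)$ of dimension vector $\g$.
\end{lemma}

\begin{proof}
Let $E=\tau^{-1}T$ be the inverse Auslander--Reiten translate of $T$. It is
exceptional or zero, and $\Ext(M,T)\cong\Hom(E,M)^*$, naturally in $M$. Let $P_0$
be the trace of $E$ in $P$, and put $P_1=P/P_0$. Since $P_0$ is a quotient of a
power of $E$, we have $\Ext(E,P_0)=0$. The map $\Hom(E,P)\to\Hom(E,P_1)$ is
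therefore both surjective and zero. Thus $\Hom(E,P_1)=0$, which gives
$$\Ext(P_1,T)=0\quad\text{and}\quad\Hom(P_0,P_1)=0.$$
By Lemma \ref{mukai}, $P_1$ is rigid.

Next let $P_2\subseteq P_1$ be the common kernel of all maps $P_1\to T$, and put
$I=P_1/P_2$. Then $I$ embeds in a power of $T$, so $\Ext(I,T)=0$. The restriction
$\Hom(P_1,T)\to\Hom(P_2,T)$ is therefore both surjective and zero. Thus
$\Hom(P_2,T)=0$, hence $\Hom(P_2,I)=0$, and $P_2$ is rigid by Lemma \ref{mukai}.
Moreover $\Ext(P_2,T)=0$, because $P_2\subseteq P_1$.

Now let $Y\in\cM(T)$ have dimension vector $\g$, and put $W=\s^+Y$. A map
$f:P\to W$ lifts to $\s_TY=\s^-W$ if and only if
$f^*:\Ext(W,T)\to\Ext(P,T)$ is zero. By duality, this means that
$\Hom(E,P)\to\Hom(E,W)$ is zero, or in other words that $f$ kills $P_0$. Hence
$$\hom(P,\s_TY)=b\,\hom(P,T)+\hom(P_1,W).$$
Since $\Ext(T,W)=0$, we have $\Ext(I,W)=0$, and so
$$\hom(P_1,W)=\hom(I,W)+\hom(P_2,W),\qquad
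\hom(I,W)=\langle\dv I,\dv W\rangle.$$
Finally $\Hom(P_2,W)=\Hom(P_2,Y)$, because $\Hom(P_2,T)=0$. We may therefore take
$c=b\,\hom(P,T)+\hom(I,W)$, which is nonnegative and depends on $Y$ only through
$\g$.
\end{proof}

\begin{proof}[Proof of \ref{two}]
We use induction on $r$, taking $R=R'=0$ when $r=0$. Suppose that $r>0$, and put
$T=T_1$. Let $\g_1$ be the dimension vector of $\s_TY$ for $Y\in\cD(\bT,\g)$. The
set $\cD((T_2,\ldots,T_r),\g_1)$ is nonempty, so it is described by two rigid
modules $P$ and $P'$.

Apply Lemma \ref{pullback} to $P$. Since $\cD(\bT,\g)$ is nonempty, we have
$c=0$. Hence, for $Y\in\cM(T)$ of dimension vector $\g$,
\begin{equation}\label{first}
\Hom(P,\s_TY)=0\iff\Hom(P_2,Y)=0.
\end{equation}
Choose an extension
$$0\to P_2^{\,m}\to\widetilde T\to T\to0$$
whose components form a basis of $\Ext(T,P_2)$, and set
$R=P_2\oplus\widetilde T$. The connecting map
$\Hom(P_2^{\,m},P_2)\to\Ext(T,P_2)$ is surjective and $P_2$ is rigid, so
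$\Ext(R,P_2)=0$. Since $\Ext(P_2,T)=0=\Ext(T,T)$, we also have $\Ext(R,T)=0$. As
$R$ is filtered by copies of $P_2$ and $T$, it is rigid. Both $P_2$ and $T$ are
quotients of $R$, so for every module $Y$,
\begin{equation}\label{second}
\Hom(R,Y)=0\iff\Hom(T,Y)=0=\Hom(P_2,Y).
\end{equation}

By Proposition \ref{ringel}(2), the construction $\s_T$ commutes with the duality
between representations of $Q$ and of the opposite quiver. The dual argument,
applied to $P'$, thus gives modules $P_2'$ and $R'$, with $R'$ rigid, that
satisfy the duals of \eqref{first} and \eqref{second}. These four equivalences
show that $\Hom(R,Y)=0=\Hom(Y,R')$ if and only if $Y\in\cM(T)$ and $\s_TY$ is
admissible for $(T_2,\ldots,T_r)$.
\end{proof}

\section{Forests in complete open sets}\label{forests}

Fix a dimension vector $\g$, and write $V=\Rep(\g)$, $\cO=k[[t]]$ and $K=k((t))$.
We call a point of $V$ a {\em forest} if its entries are all $0$ or $1$ and its
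coefficient quiver in the standard basis has no cycles, oriented or not. A forest
has at most $|\g|-1$ nonzero entries.

We say that a $G$-stable open set $U\subseteq V$ is {\em complete} if for every
$x\in U(K)$ there is an element $g\in G(K)$ such that $gx$ lies in $V(\cO)$ and
its reduction modulo $t$ lies in $U$. Equivalently, the representation $x$
contains an $\cO$-lattice $L$, stable under the arrows, with $L/tL$ in $U$. No
uniqueness is required.

\begin{theorem}\label{forest}
Every nonempty complete open subset of $V$ contains a forest.
\end{theorem}

\begin{remark}
The proof normalizes the matrix entries one at a time under a Borel subgroup, as
in Belitski\u\i's algorithm \cite{Se}; a greedy procedure for solvable groups
also appears in \cite{La}. We set an entry to zero whenever we can do so without
leaving $U$. The danger is that we might be forced to keep an entry that closes a
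cycle. Such an entry is a modulus, and completeness allows us to send it to zero
after all.
\end{remark}

\begin{proof}[Proof of \ref{forest}]
Let $\mathfrak b$ be the product of the algebras of upper triangular matrices at
the vertices, and let $B\subseteq G$ be its group of units. List the matrix units
of $V$ as $e_1,\ldots,e_N$, in such a way that the column index minus the row
index weakly increases. Then the span $V_j$ of $e_{j+1},\ldots,e_N$ is a
sub-bimodule of $V$ over $\mathfrak b$. Given a point $z_j$ in the span of
$e_1,\ldots,e_j$, put
$$A_j=\{b\in\mathfrak b\mid bz_j-z_jb\in V_j\},\qquad Z_j=B\cdot(z_j+V_j).$$
The scheme-theoretic stabilizer in $B$ of the class of $z_j$ in $V/V_j$ is
$H_j=B\cap A_j$. It is open in a vector space, and hence smooth. Thus $Z_j$ is
locally closed in $V$, and the action map
\begin{equation}\label{action}
B\times(z_j+V_j)\longrightarrow Z_j
\end{equation}
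is smooth and surjective.

Starting from $z_0=0$, we will construct forests $z_j$ with the following
properties:
\begin{enumerate}
\item[1)] $U$ meets $z_j+V_j$;
\item[2)] $U\cap\overline{Z_j}=U\cap Z_j$;
\item[3)] the diagonal entries of each $b\in A_j$ are constant on the connected
components of the coefficient quiver of $z_j$.
\end{enumerate}
The theorem is property (1) for $j=N$.

Suppose that $z_j$ has been constructed. Let $e=e_{j+1}$ send the basis vector
$u$ to the basis vector $v$, and write $b_u$ and $b_v$ for the corresponding
diagonal entries of $b\in\mathfrak b$. For $b\in A_j$, let $\delta(b)$ be the
coefficient of $e$ in $bz_j-z_jb$. An element $b\in H_j$ acts on the
$e$-coordinate of a point of $z_j+V_j$ by
\begin{equation}\label{affine}
c\longmapsto\big(\delta(b)+b_vc\big)/b_u.
\end{equation}
A diagonal element that is constant on components commutes with $z_j$, so it lies
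in $A_j$ and is killed by $\delta$. By (3), this applies to the diagonal part of
any element of $A_j$. There are four cases.

\smallskip
{\em Case 1: $\delta\ne0$.} There is a strictly upper triangular $n\in A_j$ with
$\delta(n)\ne0$, and the elements of $1+kn$ act on the $e$-coordinate by all
translations. Put $z_{j+1}=z_j$. Then $Z_{j+1}=Z_j$ and $A_{j+1}\subseteq A_j$,
so (1)--(3) hold.

\smallskip
{\em Case 2: $\delta=0$, and $U$ meets $z_j+V_{j+1}$.} Put $z_{j+1}=z_j$. By
\eqref{affine}, the preimage of $Z_{j+1}$ under \eqref{action} is
$B\times(z_j+V_{j+1})$. Hence $Z_{j+1}$ is closed in $Z_j$, and again (1)--(3)
hold.

\smallskip
{\em Case 3: $\delta=0$, $U$ misses $z_j+V_{j+1}$, and $u$ and $v$ lie in
different components.} Put $z_{j+1}=z_j+e$, which is a forest. Rescaling the
component of $v$ gives (1). The complement of $Z_{j+1}$ in $Z_j$ is
$B\cdot(z_j+V_{j+1})$, which misses $U$, and this gives (2). Finally
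$A_{j+1}=\{b\in A_j\mid b_u=b_v\}$, which gives (3).

\smallskip
{\em Case 4: $\delta=0$, $U$ misses $z_j+V_{j+1}$, and $u$ and $v$ lie in the
same component.} We show that this cannot happen. The linear forms $\delta$ and
$b_u-b_v$ vanish on $A_j$, so by \eqref{affine} the group $H_j(K)$ preserves the
$e$-coordinate. By (1), there is a vector $w\in V_{j+1}$ such that the line
$z_j+ke+w$ meets $U$. Since $U$ is open and $t$ is transcendental over $k$, the
point
$$x=z_j+te+w$$
lies in $U(K)$. By completeness and the Iwasawa decomposition
$G(K)=G(\cO)B(K)$, there is an element $b\in B(K)$ such that $bx\in V(\cO)$ has
reduction in $U$. This reduction lies in $\overline{Z_j}$, and hence in $Z_j$ by
(2). Thus $bx$ is an $\cO$-point of $Z_j$.

By Hensel's lemma this point lifts through \eqref{action}. So $bx=b'x'$ with
$b'\in B(\cO)$ and $x'\in z_j+V_j(\cO)$. Then $b'^{-1}b\in H_j(K)$, and therefore
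the $e$-coordinate of $x'$ is $t$. The reduction of $x'$ lies both in $U$ and in
$z_j+V_{j+1}$, which is a contradiction.
\end{proof}

We now produce the complete open sets that we need. The first proof is a variant
of Langton's method of elementary modifications \cite{Lg}. Rigidity is what makes
the process stop.

\begin{proposition}\label{langton}
If $R$ is rigid, then the open subsets of $V$ defined by $\Hom(R,Y)=0$ and by
$\Hom(Y,R)=0$ are both complete.
\end{proposition}

\begin{proof}
By duality it is enough to treat the first set. Let $x$ be a $K$-point of it.
Since $Q$ has no oriented cycles, $x$ contains a lattice $L$ that is stable under
the arrows. For $M=R$ and $N=L$, the map \eqref{complex} is a map of free
$\cO$-modules of finite rank, and it is injective over $K$. So $\Hom(R,L)=0$, and
$\Ext(R,L)$ is a finitely generated $\cO$-module. Choose $L$ so that the torsion
submodule of $\Ext(R,L)$ has the least possible length.

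Let $A$ be the trace of $R$ in $L/tL$, and let $L'\subseteq L$ be its preimage.
Since $R$ is rigid, $\Ext(R,A)=0$. The sequence $0\to tL\to L'\to A\to0$
therefore gives an exact sequence of $\cO$-modules
$$0\to\Hom(R,A)\to\Ext(R,tL)\to\Ext(R,L')\to0.$$
The first term has finite length, and $tL\cong L$. By the choice of $L$ the first
term vanishes, and it is equal to $\Hom(R,L/tL)$.
\end{proof}

We will use three results of Schofield \cite[Theorems 6.1, 3.8 and 5.4]{Sc}; see
\cite{CB} for the passage to arbitrary characteristic. Here $\hom(\alpha,\beta)$
and $\ext(\alpha,\beta)$ denote the generic values of $\hom$ and $\ext$ on
$\Rep(\alpha)\times\Rep(\beta)$.

\begin{theorem}\label{schofield}{\em\cite{Sc}}
\begin{enumerate}
\item[1)] If $\g$ is a Schur root, then there is a linear form $\theta$ with
$\theta(\g)=0$ such that the general representation of dimension vector $\g$ is
$\theta$-stable.
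\item[2)] If $n\g$ is a Schur root for some $n\ge1$, then so is $\g$.
\item[3)] For all $n\ge1$ we have
$\hom(\alpha,n\beta)=n\hom(\alpha,\beta)=\hom(n\alpha,\beta)$.
\end{enumerate}
\end{theorem}

Part (2) follows from Schofield's description of the canonical decomposition of a
multiple, and is stated explicitly in \cite{BPT}. Part (3) follows from his
formula $\ext(\alpha,\beta)=\max_{\alpha'}\big(-\langle\alpha',\beta\rangle\big)$,
where $\alpha'$ runs over the generic subdimension vectors of $\alpha$, and from
its dual.

\begin{proposition}\label{bricks}
If $\g$ is an indivisible Schur root, then $V$ has a nonempty complete open subset
that consists of bricks.
\end{proposition}

\begin{proof}
Stability of the general representation amounts to finitely many strict
inequalities on $\theta$. Since $\g$ is indivisible, we may perturb the form in
Theorem \ref{schofield}(1) so that $\theta(\beta)\ne0$ whenever $0<\beta<\g$.
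Every semistable representation is then stable. The stable locus $U$ is open and
nonempty, and it consists of bricks. By King's theorem \cite{Ki}, it has a
projective fine moduli space. The $K$-point of this space defined by $x\in U(K)$
extends to an $\cO$-point, and the pullback of the universal representation is a
lattice in $x$ with stable reduction.
\end{proof}

\section{Sparse indecomposables}\label{sparse}

We can now combine the results of the last two sections.

\begin{theorem}\label{main}
Let $\bT$ be a sequence of exceptional modules. Suppose that some brick $Y$ of
dimension vector $\g$ is admissible for $\bT$, and let $d=\dv\s_\bT Y$. Then
there is an indecomposable representation $X$ of dimension vector $d$ with
$$\e(X)\le2(|\g|-1).$$
In particular, $X$ can be given by matrices with at most $3(|d|-1)$ nonzero
entries.
\end{theorem}

\begin{remark}
We need a representation that lies in three open sets at once. An intersection of
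complete open sets need not be complete, and Example \ref{lower} shows that it
need not contain a forest. But once we have a forest in each set, openness places
a general linear combination of these forests in all three. Theorem \ref{two} is
what keeps the number of forests independent of the length of $\bT$.
\end{remark}

\begin{proof}[Proof of \ref{main}]
Let $R$ and $R'$ be given by Theorem \ref{two}, and write $\g=n\g_0$ with $\g_0$
indivisible. By Theorem \ref{schofield}, $\g_0$ is a Schur root and
$$\hom(\dv R,\g_0)=0=\hom(\g_0,\dv R').$$
The orbit of a rigid module is open and dense. Hence the subsets $U_1$ and $U_2$
of $\Rep(\g_0)$ defined by $\Hom(R,-)=0$ and by $\Hom(-,R')=0$ are nonempty. They
are complete by Proposition \ref{langton}. Let $U_3$ be the open set of
Proposition \ref{bricks}. By Theorem \ref{forest}, each $U_i$ contains a forest
$x_i$. The linear span of $x_1,x_2,x_3$ is irreducible and meets each $U_i$, so
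it contains a point $Y_0\in U_1\cap U_2\cap U_3$. Thus $Y_0$ is a brick with
$$\Hom(R,Y_0)=0=\Hom(Y_0,R'),\qquad\nu(Y_0)\le3(|\g_0|-1).$$

We next construct an indecomposable $Y_1$ of dimension vector $\g$ that is
filtered by copies of $Y_0$ and satisfies $\nu(Y_1)\le3(|\g|-1)$. If $n=1$, we
take $Y_1=Y_0$. Suppose that $n>1$. Since $Y$ is a brick, we have
$n^2\langle\g_0,\g_0\rangle=\langle\g,\g\rangle\le1$. Hence
$\langle\g_0,\g_0\rangle\le0$, and $\Ext(Y_0,Y_0)\ne0$. Choose a matrix unit $e$
whose class in this space is nonzero, let $J$ be the nilpotent Jordan block of
size $n$, and put
$$Y_1=Y_0\otimes1_n+e\otimes J.$$
Then
$$\nu(Y_1)\le3n(|\g_0|-1)+n-1\le3(|\g|-1).$$
The module $Y_1$ has a filtration $0=F_0\subset\cdots\subset F_n=Y_1$ with factors
$Y_0$, in which each $F_j/F_{j-2}$ is the nonsplit extension defined by $e$.

Let $f:Y_0\to Y_1$ be nonzero, and let $j$ be least such that $F_j$ contains its
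image. The induced endomorphism $Y_0\to F_j/F_{j-1}$ of the brick $Y_0$ is
nonzero, hence invertible. If $j\ge2$, it would split $F_j/F_{j-2}$. Therefore
$j=1$, and $\hom(Y_0,Y_1)=1$. On the other hand, every nonzero direct summand of
$Y_1$ receives a nonzero map from $Y_0$: restrict the projection to the first
$F_j$ on which it does not vanish. It follows that $Y_1$ is indecomposable.

The filtration shows that $\Hom(R,Y_1)=0=\Hom(Y_1,R')$, so $Y_1$ is admissible by
Theorem \ref{two}. By Proposition \ref{ringel}, the module $X=\s_\bT Y_1$ is
indecomposable of dimension vector $d$. By Lemma \ref{excess},
$$\e(X)\le\e(Y_1)\le2(|\g|-1).$$
The last assertion follows because $|\g|\le|d|$.
\end{proof}

\begin{example}\label{lower}
Let $m\ge4$. Let $Q$ have vertices $u_1,u_2,v_1,v_2,w_1,\ldots,w_m$ and the $4m$
arrows $u_i\to w_j$ and $w_j\to v_i$. Let $\g=(1,\ldots,1)$, and let $T_j$ be the
simple module at $w_j$. The functor $\s_{T_j}$ changes only the space at $w_j$
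and the four maps incident to it. So $Y\in\Rep(\g)$ is admissible for
$\bT=(T_1,\ldots,T_m)$ exactly when every $w_j$ has a nonzero incoming map and a
nonzero outgoing map. The general $Y$ is an admissible brick. The resulting root
$d$ has the value $3$ at each $w_j$ and $1$ elsewhere. It is not a Schur root,
because $T_1$ is both a submodule and a quotient of every representation of
dimension vector $d$.

We claim that for every indecomposable $Y\in\cD(\bT,\g)$, the module $X=\s_\bT Y$
satisfies
$$\e(X)\ge m-3=|\g|-7.$$
The torus $(k^*)^{4m}$ acts on representations by rescaling the arrows. Write
$\Stab(X)$ for the subgroup that preserves the isomorphism class of $X$. In an
optimal basis, the coefficient quiver of $X$ is connected and has $\e(X)$
independent cycles. Each cycle defines a character of the torus, and an element
killed by all of these characters can be undone by rescaling the basis vectors.
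Hence $\Stab(X)$ has codimension at most $\e(X)$.

The torus fixes each $T_j$, so Proposition \ref{ringel}(3) gives
$\Stab(X)\subseteq\Stab(Y)$. Since $\g=(1,\ldots,1)$, the codimension of
$\Stab(Y)$ is exactly the number of independent cycles in the graph of nonzero
arrows of $Y$. This graph is connected, with $m+4$ vertices and at least $2m$
edges, so that number is at least $m-3$. This proves the claim.

Thus the coefficient $2$ in Theorem \ref{main} cannot be replaced by any number
less than $1$, as long as $X$ is required to be of the form $\s_\bT Y$. The claim
says nothing about the other indecomposables of dimension vector $d$, so it does
not give a negative answer to Problem \ref{prob}.
\end{example}

\begin{example}
Keep the same $Q$ and $\bT$, and replace $\g$ by $n\g$. Since
$\langle\g,\g\rangle=4-3m<0$, this is again a Schur root \cite[Theorem 3.7]{Sc},
and its general representation is admissible. The indecomposables $\s_\bT Y$ of
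dimension vector $nd$ then depend on $1+n^2(3m-4)$ parameters. Indecomposables of
excess at most $c$ lie in finitely many families with at most $c$ parameters, so
the general $\s_\bT Y$ has excess at least $1+n^2(3m-4)$. Theorem \ref{main}
provides one whose excess is less than $2n(m+4)$.
\end{example}

\end{document}
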